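\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\w}{\wedge}
\newcommand{\tb}{\textbf}
\newcommand{\cl}{\operatorname{class}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\sloppy

\begin{center}
{\LARGE Subquadratic isometric embeddings\\[4pt] of symmetric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1pc}

\noindent \textbf{Abstract}$\;\,$
The canonical isometric embeddings of the projective spaces $\C P^n$ and $\HH P^n$ in Euclidean space have codimension $n^2$ and $2n^2-n$. We show that for large $n$ they are not of least dimension locally. Both spaces have real analytic local isometric embeddings in dimension $O(n^{1.92})$. More generally, every locally symmetric space of dimension $d$ embeds locally in dimension $O(d^{1.93})$.

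The embeddings are linear images of flat submanifolds, along which a solution of the linearized equation integrates exactly. The gain in the exponent comes from an identity among four-linear forms on an exterior power.

\vspace{1pc}

\noindent \textbf{MS classification:} 53B25, 53C35, 15A69

\vspace{1pc}

1. Linear deformation

2. Chains

3. Products of 1-forms

\quad \quad 3.1 Four-linear forms

\quad \quad 3.2 Short chains

4. Class of symmetric spaces

\quad \quad 4.1 Projective spaces

\quad \quad 4.2 Locally symmetric spaces

5. Sums of squares

6. Proof of Lemma \ref{cover}

\begin{center}
\textbf{\large Introduction}
\end{center}

By the theorem of Janet and Cartan, a real analytic Riemannian manifold $M$ of dimension $d$ has local isometric embeddings in $\R^{d(d+1)/2}$ [Ja][Ca]. For smooth metrics this dimension is a delicate matter, see [Gr] and the recent works [Ln][OA]. For a metric with many symmetries one asks instead how far below it one can go. The least codimension of a smooth local isometric embedding of $M$ in Euclidean space is called the \emph{class} of $M$.

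The class of Riemannian symmetric spaces has been studied at length by Agaoka and Kaneda, [AK3] and the references therein. Upper bounds come from the canonical embeddings of Kobayashi [Ko], and lower bounds from the Gauss equation. The two meet for $Sp(n)$, $Sp(n)/U(n)$, $\HH P^2$ and the Cayley plane, where the canonical embedding is of least dimension even locally [AK1][AK3]. For the projective spaces in general, the best estimates of which we are aware in high dimension are
\begin{equation}\label{known}
2n-2 \leq \cl(\C P^n) \leq n^2, \qquad 4n-3 \leq \cl(\HH P^n) \leq 2n^2-n .
\end{equation}
The lower bounds are from [AK2]. The upper bounds are realized by sending a line to the orthogonal projection onto it. This leaves open whether the canonical embeddings of $\C P^n$ and $\HH P^n$ are of least dimension, and even whether the class grows quadratically.

We answer both questions in the negative for large $n$. The main result is that \emph{$\C P^n$, $\HH P^n$ and their noncompact duals have real analytic local isometric embeddings in $\R^q$ with $q \leq C n^{1.92}$}, \tb{Theorem \ref{main}}. It extends to the following uniform statement, \tb{Theorem \ref{general}}: \emph{every locally symmetric space of dimension $d$ has real analytic local isometric embeddings in $\R^q$ with $q\leq C d^{1.93}$.}

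Our first step resembles an idea from Wang's work on rigidity [Wa]. He solves the linearized structure equation by an algebraic analysis of the fundamental forms, and then passes to the nonlinear equation by averaging two immersions. The passage involves no error term, and the two second fundamental forms turn out to differ by the Cayley transform of a skew Hermitian matrix. Our argument concerns existence instead of uniqueness, with a symmetric matrix in place of the skew one. The linearized equation is solved along a \emph{flat} submanifold, and a linear map of the ambient space makes the solution exact. The embedding problem is thereby reduced to the algebraic problem of finding a flat submanifold of small codimension with enough linear deformations.

For $\C P^n$ the whole difficulty lies in the square of the connection form $\sum (x_i\,dy_i-y_i\,dx_i)$, whose expansion has about $n^2$ terms. We identify the index set with a basis of $\bigwedge^{N/2}\R^N$ and regroup these terms by interpolation in one variable. This step is inspired by the polynomial method, as used by Alman and Williams for Hadamard matrices [AW] and by Hrube\v{s} for sums of squares formulas [Hr]. The identity we need is different from theirs, since it must control all three ways of pairing four vectors at once.

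In \tb{Section 1} we record the exact integration of linear deformations. In \tb{Section 2} we attach a flat submanifold to a chain of functions, and bound the embedding dimension of a metric by twice the length of a chain that carries it. In \tb{Section 3} we show that a product of two 1-forms with $n$ terms each is carried by a chain of length $O(n^{1.92})$. The main theorems follow in \tb{Section 4}. In \tb{Section 5} we bound the class of $\C P^n$ from below in terms of the Hurwitz problem. \tb{Section 6} contains the proof of a counting lemma.

We do not determine the exact order of growth of the class. Our embeddings are local, and they improve on \eqref{known} only when $n$ is very large. In particular we say nothing new about $\C P^2$.

Products of 1-forms are symmetric products. Functions are real analytic and are considered near a fixed point. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

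\section{Linear deformation}

For a map $F: M\to\R^q$, let $g_F=dF\cdot dF$. A variation $U$ of $F$ changes $g_F$ to first order by $2\,dF\cdot dU$. If $F'$ is a second map and $G=\frac12(F+F')$, then
\[
g_{F'}-g_F=2\,dG\cdot d(F'-F).
\]
Thus $F'-F$ solves the linearized equation at the average $G$, with no remainder. This identity is classical in the theory of bendings, and its analogue for Maurer-Cartan forms is the basis of [Wa, Section 4.2]. It is hard to use for existence because $G$ is not known in advance. For one class of variations the difficulty disappears.

\begin{definition}
A symmetric 2-tensor $\tau$ on $M$ is a \emph{linear deformation} of $g_F$ if $\tau=dF\cdot B\,dF$ for a constant symmetric matrix $B$. It is \emph{positive} if $B$ can be chosen with $I+B$ positive definite.
\end{definition}
In other words, $U=\frac12 BF$ solves the linearized equation $2\,dF\cdot dU=\tau$.

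\begin{lemma}\label{exact}
Let $\tau=dF\cdot B\,dF$ with $I+B$ positive definite, and set $A=(I+B)^{1/2}$. Then $F'=AF$ induces $g_F+\tau$.
\end{lemma}
\emph{Proof.}$\;$ We have $dF'\cdot dF'=dF\cdot A^2\,dF=g_F+\tau$. $\square$

\medskip
\emph{Remark.}$\;$ With $u=(A-I)(A+I)^{-1}$ we have
\[
F'-F=u\,(F'+F),\qquad A=(I-u)^{-1}(I+u).
\]
These are the relations that hold in [Wa] between two second fundamental forms. There $u$ is skew, and its Cayley transform is a motion. Here $u$ is symmetric, and its Cayley transform changes the metric by a prescribed amount.

\section{Chains}

We now construct flat submanifolds with many positive linear deformations. Let $M$ have dimension $d$, and fix $p\in M$.

\begin{definition}
A \emph{chain} of length $s$ is a sequence of functions $u_1,\dots,u_s$ near $p$ such that $u_1,\dots,u_d$ are local coordinates and
\[
u_i=\phi_i(L_i)\qquad\text{for } d<i\leq s .
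\]
Here $L_i$ is a linear combination of $u_1,\dots,u_{i-1}$ with constant coefficients, and $\phi_i$ is an analytic function of one variable. We write $\U$ for the real span of $1,u_1,\dots,u_s$. A symmetric 2-tensor is \emph{carried} by the chain if it is a sum of products $df\,dh$ with $f,h\in\U$.
\end{definition}
The carried tensors form a vector space, which grows when the chain is extended. Linear combinations cost nothing, as in the nonscalar measure of algebraic complexity theory.

\begin{lemma}\label{steps}
Let $a,b,c\in\U$. After two more steps, $ab\in\U$. After six more steps, $c\,da\,db$ is carried. If $a(p)>0$, each of $1/a$ and $\sqrt a$ takes one step.
\end{lemma}
\emph{Proof.}$\;$ Use $4ab=(a+b)^2-(a-b)^2$ and
\[
2c\,da\,db=d(ca)\,db+d(cb)\,da-dc\,d(ab).
\]
The last assertion holds by definition. $\square$

\medskip
A carried tensor is a sum of squares of differentials with arbitrary signs. The next theorem removes the negative signs. The device of absorbing a negative square in a function of one variable goes back to Schur's local embedding of hyperbolic space [Sc].

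\begin{theorem}\label{transfer}
Suppose a Riemannian metric $g$ is carried by a chain of length $s$. Then a neighborhood of $p$ has a real analytic isometric embedding in $\R^{2s-d}$. This embedding is a linear image of a flat submanifold.
\end{theorem}
\emph{Proof.}$\;$ \emph{Step 1.} We normalize the chain without changing $\U$. Subtract constants so that $u_1,\dots,u_d$ vanish at $p$. Suppose $u_1,\dots,u_{i-1}$ have been normalized and vanish at $p$. After a translation in the argument of $\phi_i$, we can write $u_i=\phi_i(L_i)$ with $L_i$ a linear form in these functions. Replace $\phi_i(\lambda)$ by $\phi_i(\lambda)-\phi_i(0)-\phi_i'(0)\lambda$. In the end
\[
\phi_i(0)=\phi_i'(0)=0,\qquad du_i|_p=0\qquad\text{for } i>d .
\]

\emph{Step 2.} Write $g=c(du)$, where $c$ is a quadratic form on $\R^s$ and $u=(u_1,\dots,u_s)$. Let $c_0$ be the part of $c$ that involves only the first $d$ variables. By Step 1, $c_0$ represents $g|_p$, so it is positive definite on $\R^d$. Consider the quadratic forms
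\[
\pi(v)=\sum_{i>d}v_i^2,\qquad \Lambda(v)=\sum_{i>d}L_i(v)^2,\qquad v\in\R^s .
\]
Both $c$ and $c_0$ are positive definite on the kernel of $\pi$. Hence $c+K\pi$ and $c_0+K\pi$ are positive definite for large $K$. Fix such a $K$, and choose $\epsilon>0$ so small that
\[
P=c+K\pi-\epsilon\Lambda,\qquad P_0=c_0+K\pi-\epsilon\Lambda
\]
are still positive definite. We identify these forms with symmetric matrices.

\emph{Step 3.} Since $\phi_i'(0)=0$, the function
\[
\chi_i(\lambda)=\int_0^\lambda\sqrt{\epsilon-K\phi_i'(\mu)^2}\;d\mu
\]
is analytic near $0$. It satisfies $\big(d\chi_i(L_i)\big)^2=\epsilon\,dL_i^2-K\,du_i^2$. Set
\[
F=\big(P_0^{1/2}u,\;\chi_{d+1}(L_{d+1}),\dots,\chi_s(L_s)\big)\in\R^s\oplus\R^{s-d}.
\]
Then
\[
g_F=P_0(du)+\epsilon\Lambda(du)-K\pi(du)=c_0(du).
\]
This metric has constant coefficients in the coordinates $u_1,\dots,u_d$. So $F$ is a flat immersion.

\emph{Step 4.} Let $B=P_0^{-1/2}(c-c_0)P_0^{-1/2}\oplus 0$. Then $dF\cdot B\,dF=g-g_F$, and
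\[
I+B=P_0^{-1/2}PP_0^{-1/2}\oplus I
\]
is positive definite. By \tb{Lemma \ref{exact}}, $(I+B)^{1/2}F$ induces $g$. It is an immersion, hence an embedding near $p$. $\square$

\medskip
For instance, the hyperbolic metric $\sum dx_i^2-dw^2$, where $w=\sqrt{1+|x|^2}$, is carried by the chain $x_1,\dots,x_d,x_1^2,\dots,x_d^2,w$. The theorem gives $\R^{3d+2}$, compared with Schur's $\R^{2d-1}$. The next example will be used in \tb{Section 4}.

\begin{example}\label{posdef}
Let $\mathcal P_N$ be the space of positive definite real $N\times N$ matrices $P$, with the invariant metric $\tr(P^{-1}dP)^2$. It has real analytic local isometric embeddings in dimension $O(N^3)$.
\end{example}
Indeed, the metric equals $-\tr\big(dP\;d(P^{-1})\big)$. Near $P=I$, Gaussian elimination computes $P^{-1}$ with $O(N^3)$ multiplications and divisions by pivots close to $1$. Now apply \tb{Lemma \ref{steps}} and \tb{Theorem \ref{transfer}}. The Janet-Cartan dimension for this space is of order $N^4$.

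\section{Products of 1-forms}

By \tb{Lemma \ref{steps}}, a product $(\sum_{i\leq n} x_i\,dy_i)(\sum_{i\leq n} x_i'\,dy_i')$ can be carried in $O(n^2)$ steps. In this section we lower the exponent.

\subsection{Four-linear forms}

Let $N$ be a positive multiple of $12$, and set
\[
t=N/2,\qquad \kappa=N/6,\qquad V=\textstyle\bigwedge^t\R^N .
\]
Thus $t=3\kappa$ is even. Identify $\bigwedge^N\R^N$ with $\R$. Then $b(X,Y)=X\w Y$ is a nondegenerate symmetric bilinear form on $V$.

For $I\subset\{1,\dots,N\}$, let $e_I$ be the corresponding basis vector of the exterior algebra. Let $\iota_I$ be contraction with the dual basis vector, that is, the adjoint of $X\mapsto e_I\w X$. Define $\mathcal A\subset\End(V)$ as the span of the operators
\[
X\mapsto e_J\w\iota_I X,\qquad |I|=|J|\leq 2\kappa .
\]
Let $\W$ be the span of the bilinear forms $b(X,AY)$ and $b(Y,AX)$ with $A\in\mathcal A$. It contains $b$.

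The following lemma says that all the forms in $\W$ can be computed together with far fewer than $(\dim V)^2$ multiplications. Its proof is given in \tb{Section 6}.

\begin{lemma}\label{cover}
There are linear forms $\ell_\nu,\ell_\nu'$ on $V$, for $1\leq\nu\leq m$, such that $\W$ is contained in the span of the products $\ell_\nu(X)\,\ell_\nu'(Y)$, and
\[
m\leq 6N\binom{N}{N/3}\binom{N}{N/2}.
\]
\end{lemma}

\begin{definition}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. A four-linear form $Q(X_1,X_2,X_3,X_4)$ on $V$ \emph{splits along} $ij|kl$ if it is a sum of products $B(X_i,X_j)\,B'(X_k,X_l)$ with $B,B'\in\W$.
\end{definition}

\begin{proposition}\label{split}
The form $E=b(X_1,X_2)\,b(X_3,X_4)$ can be written as
\[
E=S+T,
\]
where $S$ splits along both $12|34$ and $14|23$, and $T$ splits along $13|24$.
\end{proposition}
The proof uses the commuting actions of $GL_N$ and $GL_2$ on $\bigwedge(\R^N\otimes\R^2)$, familiar from skew Howe duality [Ho].

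\medskip
\emph{Proof.}$\;$ \emph{Step 1.} For $p\in\R^2$, the map $v\mapsto v\otimes p$ induces a linear map $X\mapsto X^p$ from $V$ to $\bigwedge^t(\R^N\otimes\R^2)$. It is homogeneous of degree $t$ in $p$. Put
\[
p_1=(1,0),\qquad p_3=(0,1),\qquad p_4=(1,1).
\]
We write $Y'$ and $Y''$ for the images of a multivector $Y$ in the two copies $\R^N\otimes p_1$ and $\R^N\otimes p_3$. Identify the top exterior power of $\R^N\otimes\R^2$ with $\R$ by the product of the two volume elements, and define
\[
\Delta(p)(X_1,X_2,X_3,X_4)=X_1^{p_1}\w X_2^{p}\w X_3^{p_3}\w X_4^{p_4}.
\]
This is a homogeneous polynomial of degree $t$ in $p$, with values in four-linear forms. Hence there is a linear map $\widehat\Delta$ on the symmetric power $S^t\R^2$ with $\widehat\Delta(p^t)=\Delta(p)$.

\emph{Step 2.} Expanding on basis vectors gives
\[
X_2^{p_1+\lambda p_3}=\sum_I\lambda^{|I|}\,e_I''\w(\iota_IX_2)',\qquad
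X_4^{p_4}=\sum_J e_J'\w(\iota_JX_4)'' .
\]
In the product that defines $\Delta(p_1+\lambda p_3)$, the term indexed by $(I,J)$ has degree $2t-|I|+|J|$ in the first copy of $\R^N$. It vanishes unless $|I|=|J|$. Therefore
\begin{equation}\label{expand}
\Delta(p_1+\lambda p_3)=\sum_{i}\lambda^i\sum_{|I|=|J|=i}\pm\; b(X_1,e_J\w\iota_IX_2)\;b(X_3,e_I\w\iota_JX_4).
\end{equation}
The constant term shows that $\widehat\Delta(p_1^t)=E$. The coefficient of $\lambda^i$ is $\binom ti\widehat\Delta(p_1^{t-i}p_3^i)$, and by \eqref{expand} it splits along $12|34$ when $i\leq2\kappa$. It follows that $\widehat\Delta(\sigma)$ splits along $12|34$ whenever $\sigma\in S^t\R^2$ is divisible by $p_1^\kappa$.

\emph{Step 3.} Let $(i,k,l)$ be any permutation of $(1,3,4)$. Choose $h\in GL_2(\R)$ that sends $p_i,p_k,p_l$ to nonzero multiples of $p_1,p_3,p_4$ respectively. The action of $h$ sends $X^p$ to $X^{hp}$, and it multiplies the top exterior power by $(\det h)^N$. The four factors in $\Delta$ commute because $t$ is even. Hence
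\[
\widehat\Delta(\sigma)(X_1,X_2,X_3,X_4)=\mu\;\widehat\Delta(h\sigma)(X_i,X_2,X_k,X_l)
\]
for a nonzero constant $\mu$. By Step 2,
\begin{equation}\label{three}
\widehat\Delta(\sigma)\ \text{ splits along } i2|kl\ \text{ whenever } p_i^\kappa \text{ divides } \sigma .
\end{equation}

\emph{Step 4.} Consider multiplication by $p_1^\kappa p_3^\kappa$ as a map
\[
S^\kappa\R^2\longrightarrow S^{3\kappa}\R^2\,\big/\,p_4^\kappa\,S^{2\kappa}\R^2 .
\]
The two spaces have dimensions $\kappa+1$ and $\kappa$. By unique factorization the kernel is the line spanned by $p_4^\kappa$. So the map is onto, and there are $\rho\in S^\kappa\R^2$ and $\rho'\in S^{2\kappa}\R^2$ with
\[
p_1^t=p_1^\kappa p_3^\kappa\,\rho+p_4^\kappa\,\rho' .
\]
Set $S=\widehat\Delta(p_1^\kappa p_3^\kappa\rho)$ and $T=\widehat\Delta(p_4^\kappa\rho')$. Then $E=S+T$, and the required splittings follow from \eqref{three}. $\square$

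\subsection{Short chains}

\begin{theorem}\label{product}
Given a chain, let $x_i,y_i,x_i',y_i'\in\U$ for $1\leq i\leq n$, and set
\[
\alpha=\sum_i x_i\,dy_i,\qquad \alpha'=\sum_i x_i'\,dy_i' .
\]
Then $\alpha\,\alpha'$ is carried by an extension of the chain by at most $Cn^{1.92}$ steps.
\end{theorem}
\emph{Proof.}$\;$ \emph{Step 1.} Let $N$ be the least positive multiple of $12$ with $\dim V=\binom N{N/2}\geq n$. Take bases $\{v_i\}$ and $\{v_i^*\}$ of $V$ that are dual with respect to $b$. Define $V$-valued functions
\[
X_1=\sum_{i\leq n} x_iv_i,\quad X_2=\sum_{i\leq n} y_iv_i^*,\quad X_3=\sum_{i\leq n} x_i'v_i,\quad X_4=\sum_{i\leq n} y_i'v_i^* .
\]
Then $\alpha=b(X_1,dX_2)$ and $\alpha'=b(X_3,dX_4)$. Every linear form in one of the $X_i$ belongs to $\U$.

Adjoin the products $\ell_\nu(X_i)\,\ell_\nu'(X_j)$ of \tb{Lemma \ref{cover}}, for all $\nu$ and all $i\neq j$. This takes $24m$ steps. From now on $B(X_i,X_j)\in\U$ for every $B\in\W$ and all $i\neq j$.

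\emph{Step 2.} For a four-linear form $Q$, let $Q_{ij}$ be the symmetric 2-tensor obtained from $Q(X_1,X_2,X_3,X_4)$ by replacing $X_i,X_j$ with $dX_i,dX_j$. Suppose that $Q$ splits along $ij|kl$, say $Q=\sum B(X_i,X_j)\,B'(X_k,X_l)$. Then
\begin{equation}\label{free}
Q_{ik}+Q_{il}+Q_{jk}+Q_{jl}=\sum d\big(B(X_i,X_j)\big)\;d\big(B'(X_k,X_l)\big)
\end{equation}
is already carried. Next, expand each $B$ by \tb{Lemma \ref{cover}} and collect terms. We get
\[
Q=\sum_{\nu=1}^m\ell_\nu(X_i)\,\ell_\nu'(X_j)\,B_\nu(X_k,X_l),\qquad B_\nu\in\W,
\]
and so
\begin{equation}\label{warped}
Q_{ij}=\sum_{\nu=1}^m B_\nu(X_k,X_l)\;d\ell_\nu(X_i)\;d\ell_\nu'(X_j).
\end{equation}
By \tb{Lemma \ref{steps}}, $Q_{ij}$ is carried after $6m$ more steps. The same holds for $Q_{kl}$.

\emph{Step 3.} Write $E=S+T$ as in \tb{Proposition \ref{split}}. Then
\[
E_{13}+E_{24}=\big(S_{13}+S_{14}+S_{23}+S_{24}\big)-S_{14}-S_{23}+T_{13}+T_{24}.
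\]
The sum in parentheses is of the form \eqref{free}, since $S$ splits along $12|34$. The other four terms are of the form \eqref{warped}, since $S$ splits along $14|23$ and $T$ splits along $13|24$. So $E_{13}+E_{24}$ is carried after $24m$ more steps.

\emph{Step 4.} The functions $f=b(X_1,X_2)$ and $f'=b(X_3,X_4)$ belong to $\U$. We have $E_{24}=\alpha\alpha'$ and $E_{13}=(df-\alpha)(df'-\alpha')$. Hence
\[
2\alpha\alpha'=E_{13}+E_{24}+\alpha\,df'+\alpha'\,df-df\,df' .
\]
Each of $\alpha\,df'=\sum x_i\,dy_i\,df'$ and $\alpha'\,df$ is carried after $6n$ more steps. In all we have used at most $48m+12n$ steps.

\emph{Step 5.} The binomial theorem gives $3^N\geq\binom N{N/3}2^{2N/3}$. Therefore
\[
m\leq 6N\cdot3^N\,2^{N/3}=6N\,2^{\beta N},\qquad \beta=\log_23+\tfrac13=1.918\ldots
\]
The minimality of $N$ gives $2^N\leq2^{12}(N+1)\,n$, and in particular $N=O(\log 2n)$. Thus $m=O(n^\beta\log^32n)=O(n^{1.92})$. $\square$

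\medskip
As a first application, the Heisenberg group of dimension $2n+1$ with the metric $\sum(dx_i^2+dy_i^2)+(dz+\sum x_i\,dy_i)^2$ has class $O(n^{1.92})$.

\section{Class of symmetric spaces}

\subsection{Projective spaces}

It costs no more to treat all Grassmannians. Let $\mathbb K=\R,\C$ or $\HH$. Let $1\leq k\leq n$ and $\varepsilon=\pm1$, and set $J=\operatorname{diag}(I_k,\varepsilon I_n)$. Let $G^\varepsilon_{k,n}$ be the manifold of $k$-dimensional subspaces of $\mathbb K^{k+n}$ on which the Hermitian form $J$ is positive definite. It is the Grassmannian when $\varepsilon=1$, and the noncompact dual when $\varepsilon=-1$.

Represent a subspace by a $(k+n)\times k$ matrix $Z$ with $Z^*JZ=I$. The projection onto it is $\Pi=ZZ^*J$, and the form $\omega=Z^*J\,dZ$ satisfies $\omega^*=-\omega$. Up to scale, the symmetric metric is
\begin{align}
g&=\tfrac{\varepsilon}{2}\operatorname{Re}\tr(d\Pi\,d\Pi)\label{metric1}\\
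&=\varepsilon\operatorname{Re}\tr(dZ^*J\,dZ)-\varepsilon\operatorname{Re}\tr(\omega^*\omega).\label{metric2}
\end{align}
The second line follows from the first by substituting $d\Pi=dZ\,Z^*J+Z\,dZ^*J$.

\begin{proposition}\label{grass}
The space $G^\varepsilon_{k,n}$ has real analytic local isometric embeddings in $\R^q$ with
\[
q\leq C\min\big(k^2n^{1.92},\;kn^2\big).
\]
\end{proposition}
\emph{Proof.}$\;$ By homogeneity it suffices to work near one point. Take
\[
Z=\begin{pmatrix}W_0\\ W\end{pmatrix},\qquad W_0^*W_0=I-\varepsilon W^*W,
\]
where $W$ is an $n\times k$ matrix near $0$, and $W_0$ is upper triangular with positive diagonal. The real components of $W$ are local coordinates, and they begin the chain.

By \tb{Lemma \ref{steps}}, the components of $W^*W$ take $O(k^2n)$ steps. The Cholesky algorithm then produces $W_0$ with $O(k^3)$ real multiplications, divisions and square roots, and the divisors and radicands are close to $1$. So a chain of length $O(k^2n)$ has all real components of $Z$ in $\U$.

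The first term of \eqref{metric2} is now carried. The second term is, up to sign, the sum of the squares of the real components of $\omega$. There are at most $4k^2$ of these. Each is a sum of at most $8n$ terms $x\,dy$ with $x,y\in\U$. By \tb{Theorem \ref{product}}, $g$ is carried by a chain of length $O(k^2n^{1.92})$.

Alternatively, $O(kn^2)$ further steps put all components of $\Pi$ in $\U$, and then $g$ is carried by \eqref{metric1}. In both cases we conclude by \tb{Theorem \ref{transfer}}. $\square$

\medskip
The case $k=1$ is our main result.

\begin{theorem}\label{main}
Let $M$ be $\C P^n$, $\HH P^n$, or the complex or quaternionic hyperbolic space of the same dimension. Every point of $M$ has a neighborhood with a real analytic isometric embedding in $\R^q$, where $q\leq Cn^{1.92}$.
\end{theorem}

\begin{corollary}\label{notleast}
For all large $n$, the canonical embeddings $\C P^n\subset\R^{n(n+2)}$ and $\HH P^n\subset\R^{n(2n+3)}$ are not local isometric embeddings of least dimension. A small open set also has isometric embeddings in the same Euclidean space that are not congruent to the canonical one.
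\end{corollary}
\emph{Proof.}$\;$ The first assertion is immediate. The canonical embedding is analytic and lies in no hyperplane, so no open piece of it lies in a hyperplane. The embedding of \tb{Theorem \ref{main}} does lie in one for large $n$. $\square$

\medskip
This contrasts with the case of $\HH P^2$, where every local isometric embedding in $\R^{14}$ is congruent to the canonical one [AK3]. It also shows that the rigidity results for the canonical embedding of $\C P^n$ in [KT] and [Wa, Section 2], which concern infinitesimal or small deformations, cannot be extended to arbitrary local embeddings.

\subsection{Locally symmetric spaces}

\begin{theorem}\label{general}
Every point of a Riemannian locally symmetric space of dimension $d$ has a neighborhood with a real analytic isometric embedding in $\R^q$, where $q\leq Cd^{1.93}$.
\end{theorem}
\emph{Proof.}$\;$ The space is locally a product of a Euclidean space and irreducible symmetric spaces. Embedding dimensions add under products, and $\sum d_i^{1.93}\leq(\sum d_i)^{1.93}$. So we may assume that the space is irreducible. Scaling does not affect the assertion, and we use Cartan's classification [He, Chapter X].

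\emph{Exceptional spaces.}$\;$ There are finitely many, and the Janet-Cartan theorem applies to each.

\emph{Grassmannians and their duals.}$\;$ Here $d\geq kn$. The minimum in \tb{Proposition \ref{grass}} is at most the weighted geometric mean
\[
\big(k^2n^{1.92}\big)^{25/27}\big(kn^2\big)^{2/27}=(kn)^{52/27},
\]
and $52/27<1.93$.

\emph{The other classical spaces.}$\;$ These are $SU(n)/SO(n)$, $SU(2n)/Sp(n)$, $SO(2n)/U(n)$, $Sp(n)/U(n)$, the groups $SU(n)$, $SO(n)$, $Sp(n)$, and the noncompact duals of all these. In each case $n^2=O(d)$, and the group concerned acts faithfully on $\R^N$ with $N\leq4n$.

A compact group $G$ in this list lies in $O(N)\subset\R^{N^2}$. A compact quotient $G/K$ with involution $\theta$ is immersed in $G$ by $aK\mapsto a\,\theta(a)^{-1}$. For a noncompact $G/K$, we may take $G$ to be closed under transposition with $K=G\cap O(N)$. Then $aK\mapsto aa^T$ immerses $G/K$ in $\mathcal P_N$. In each case the induced metric is invariant, so it is a multiple of the given one by irreducibility. The compact spaces therefore embed locally in dimension $N^2$. By \tb{Example \ref{posdef}}, the noncompact ones embed locally in dimension $O(N^3)=O(d^{3/2})$. $\square$

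\section{Sums of squares}

There remains a gap between \tb{Theorem \ref{main}} and the linear lower bounds in \eqref{known}. It is tied to a classical problem of Hurwitz. Let $\sigma(n)$ be the least $r$ for which there is an identity
\[
(x_1^2+\dots+x_n^2)(y_1^2+\dots+y_n^2)=f_1^2+\dots+f_r^2
\]
with $f_1,\dots,f_r$ bilinear forms in $x,y$ with complex coefficients.

\begin{proposition}
We have $\sigma(2n)\leq4\,\cl(\C P^{2n})$.
\end{proposition}
\emph{Proof.}$\;$ Normalize the holomorphic sectional curvature to be $4$. Let $H$ be the second fundamental form of an embedding of codimension $r$ at a point. Split the tangent space as an orthogonal sum $\C^n\oplus\C^n$, and take $X$ and $Y$ in the first and second summand. The Gauss equation for the vectors $X,\mathrm iX,Y,\mathrm iY$ reads
\[
2\,|X|^2|Y|^2=\big\langle H(X,Y),H(\mathrm iX,\mathrm iY)\big\rangle-\big\langle H(X,\mathrm iY),H(\mathrm iX,Y)\big\rangle .
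\]
The right side is a sum of $2r$ products of real bilinear forms on $\R^{2n}\times\R^{2n}$. Each product is a sum of two squares of complex bilinear forms. $\square$

\medskip
Hrube\v{s} proved that $\sigma(n)=O(n^{1.62})$ [Hr], and we know of no upper bound close to linear. So a nearly linear upper bound for the class of $\C P^n$ would require a corresponding advance on the Hurwitz problem.

\section{Proof of Lemma \ref{cover}}

We show that $\mathcal A$ is contained in the sum of a small number of conjugates of the algebra of diagonal matrices. A similar averaging over the unitary group is used in the tomography of fermionic states [Lo].

\emph{Step 1.} Complexify, and let $GL_N(\C)$ act on endomorphisms by conjugation. Let $R_i$ be the irreducible representation with highest weight $(1^i,0^{N-2i},(-1)^i)$. By Pieri's rule [FH],
\begin{equation}\label{pieri}
\End\big(\textstyle\bigwedge^i\C^N\big)\cong R_0\oplus R_1\oplus\dots\oplus R_i\qquad\text{for } i\leq N/2 .
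\end{equation}
The zero weight space on the left consists of the diagonal matrices in the basis $\{e_I\}$. Let $R_i^0$ be the zero weight space of $R_i$. Subtracting consecutive cases of \eqref{pieri}, we get
\[
\dim R_i=\binom Ni^2-\binom N{i-1}^2,\qquad \dim R_i^0=\binom Ni-\binom N{i-1}.
\]
For $i\leq N/3$ this gives
\begin{equation}\label{ratio}
\frac{\dim R_i^0}{\dim R_i}=\frac1{\binom Ni+\binom N{i-1}}\geq\vartheta,\qquad\text{where}\quad\vartheta=\frac1{2\binom N{N/3}} .
\end{equation}

Apply \eqref{pieri} to $V_\C=\bigwedge^{N/2}\C^N$, and let $\mathcal R=R_0\oplus\dots\oplus R_{N/3}\subset\End(V_\C)$. Its zero weight space $\mathcal R^0$ consists of diagonal matrices. The map $e_J\otimes e_I^*\mapsto e_J\w\iota_I$ from $\End(\bigwedge^i\C^N)$ to $\End(V_\C)$ is equivariant. Since $2\kappa=N/3$, \eqref{pieri} shows that $\mathcal A\subset\mathcal R$.

\emph{Step 2.} Give $\mathcal R$ the Hilbert-Schmidt inner product. For a subspace $Y\subset\mathcal R$, let $P_Y$ be the orthogonal projection onto $Y$. The average of $P_{h\mathcal R^0}$ over $h\in U(N)$ commutes with $U(N)$. The $R_i$ are pairwise inequivalent, so by Schur's lemma this average is a scalar on each $R_i$. Taking the trace, we see that the scalar is the ratio in \eqref{ratio}.

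Hence, for any subspace $Y$, there is $h\in U(N)$ with
\[
\tr\big(P_{Y^\perp}P_{h\mathcal R^0}\big)\geq\vartheta\,\dim Y^\perp .
\]
The operator $P_{Y^\perp}P_{h\mathcal R^0}$ has norm at most $1$, so its rank is at least its trace. Its rank equals $\dim(Y+h\mathcal R^0)-\dim Y$. Therefore
\[
\operatorname{codim}(Y+h\mathcal R^0)\leq(1-\vartheta)\operatorname{codim}Y .
\]
Start with $Y=0$ and repeat this $m_0=3N\binom N{N/3}$ times. Since $\dim\mathcal R\leq4^N$, the remaining codimension is at most $e^{-3N/2}\,4^N<1$. So there are $h_1,\dots,h_{m_0}$ with
\begin{equation}\label{span}
\mathcal R=h_1\mathcal R^0+\dots+h_{m_0}\mathcal R^0 .
\end{equation}

\emph{Step 3.} Condition \eqref{span} is Zariski open on $GL_N(\C)^{m_0}$, and the real points are Zariski dense. We may therefore take all the $h_r$ in $GL_N(\R)$. Each $h_r\mathcal R^0$ then lies in the complex span of the $\binom N{N/2}$ real operators of rank one obtained by conjugating the diagonal matrix units by $h_r$. Taking real parts, we find that $\mathcal A$ lies in the real span of $m_0\binom N{N/2}$ operators of rank one.

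If $A$ has rank one, then $b(X,AY)$ and $b(Y,AX)$ are each a product of a linear form in $X$ and a linear form in $Y$. This gives $m\leq2m_0\binom N{N/2}$, as claimed. $\square$

\vspace{2pc}

\begin{center}
\textbf{\large References}
\end{center}

\noindent [AK1] Agaoka, Yoshio; Kaneda, Eiji, Local isometric imbeddings of $P^2(\mathbf H)$ and $P^2(\mathbf{Cay})$, Hokkaido Math. J. 33 (2004), 399--412

\noindent [AK2] \underline{\quad\quad}, A lower bound for the class number of $P^n(\mathbf C)$ and $P^n(\mathbf H)$, Hokkaido Math. J. 35 (2006), 753--766

\noindent [AK3] \underline{\quad\quad}, Local isometric imbeddings of Riemannian symmetric spaces and their rigidity, Sugaku Expositions 21 (2008), 33--54

\noindent [AW] Alman, Josh; Williams, Ryan, Probabilistic rank and matrix rigidity, Proc. 49th ACM Symposium on Theory of Computing (2017), 641--652

\noindent [Ca] Cartan, \'Elie, Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un espace euclidien, Ann. Soc. Polon. Math. 6 (1927), 1--7

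\noindent [FH] Fulton, William; Harris, Joe, \emph{Representation theory. A first course}, Graduate Texts in Mathematics 129, Springer (1991)

\noindent [Gr] Gromov, Misha, Geometric, algebraic, and analytic descendants of Nash isometric embedding theorems, Bull. Amer. Math. Soc. 54 (2017), 173--245

\noindent [He] Helgason, Sigurdur, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press (1978)

\noindent [Ho] Howe, Roger, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, Israel Math. Conf. Proc. 8 (1995), 1--182

\noindent [Hr] Hrube\v{s}, Pavel, A subquadratic upper bound on sum-of-squares composition formulas, Proc. 39th Computational Complexity Conference (2024)

\noindent [Ja] Janet, Maurice, Sur la possibilit\'e de plonger un espace riemannien donn\'e dans un espace euclidien, Ann. Soc. Polon. Math. 5 (1926), 38--43

\noindent [KT] Kaneda, Eiji; Tanaka, Noboru, Rigidity for isometric imbeddings, J. Math. Kyoto Univ. 18 (1978), 1--70

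\noindent [Ko] Kobayashi, Shoshichi, Isometric imbeddings of compact symmetric spaces, T\^ohoku Math. J. 20 (1968), 21--25

\noindent [Ln] Long, Zhouyu, Smooth local isometric embeddings in dimension four, arXiv:2611.10598

\noindent [Lo] Low, Guang Hao, Classical shadows of fermions with particle number symmetry, arXiv:2208.08964

\noindent [OA] OpenAI, A smooth metric with no local isometric immersion into three-space, preprint (2026), github.com/openai/math

\noindent [Sc] Schur, Friedrich, Ueber die Deformation der R\"aume constanten Riemann'schen Kr\"ummungsmaasses, Math. Ann. 27 (1886), 163--176

\noindent [Wa] Wang, Sung Ho, 1-rigidity of CR submanifolds in spheres, arXiv preprint (June 2005)

\end{document}
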